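\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sw}{sw}
\DeclareMathOperator{\dep}{dep}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title[Waldspurger's period integral for minimal vectors]{The exact size of Waldspurger's period integral for minimal vectors, in every residue characteristic}
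\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest value of Waldspurger's local period integral on minimal vectors. The non-archimedean field, the quaternion algebra, the torus and the ramification of the data are all arbitrary. The answer is the volume of a filtration subgroup of the torus, whose depth is a linear combination of three Swan conductors. There is an explicit correction when the torus splits and the local $L$-factor is nontrivial. Hu and Nelson had treated supercuspidal representations of positive depth in large residue characteristic. The new cases include the exceptional supercuspidal representations and the wildly ramified tori, for which their formula acquires an extra factor.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
The subject of this paper is the local factor in Waldspurger's formula \cite{Wa},
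\begin{equation}
I(\varphi,\chi)=\int_{T}\Phi_\varphi(t)\chi^{-1}(t)\,dt,\qquad T=F^\times\backslash E^\times .
\end{equation}
Here $F$ is a non-archimedean local field of any characteristic, whose residue field has order $q$ and characteristic $p$. The quadratic \'etale algebra $E$ is embedded in a quaternion algebra $B$ over $F$, and $\eta$ is its quadratic character. We take an irreducible unitary representation $\pi$ of $B^\times$, infinite dimensional if $B$ splits, and put $\Phi_\varphi(g)=\langle\pi(g)\varphi,\varphi\rangle$. The unitary character $\chi$ of $E^\times$ extends the central character of $\pi$. The measure is fixed by $\Vol(O_F^\times\backslash O_E^\times)=1$.

Conductors and local factors of $\pi$ are those of its Jacquet--Langlands transfer to $\GL_2(F)$. We call $\pi$ \emph{cuspidal} if this transfer is supercuspidal. The representation of $\GL_2(F)$ with parameter $\Ind_E^F\chi^{-1}$ is denoted by $\pi_{\chi^{-1}}$.

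\subsection{A short history of the test vector problem}
Tunnell \cite{Tu} and Saito \cite{Sa} determined when $I(\cdot,\chi)$ is not identically zero. Gross and Prasad \cite{GP} found test vectors when the ramifications of $\pi$ and $\chi$ are disjoint. Various jointly ramified cases are handled with newvectors and their variants in \cite{CST,FMP,Hu,Va}.

The closest work to ours is that of Hu and Nelson \cite{HN}, who use the minimal vectors of \cite{HNS}. Assume that $p$ is large, that $\pi$ is cuspidal and twist-minimal of conductor exponent $c(\pi)>2$, and that $\Hom_{E^\times}(\pi,\chi)\neq0$. Their Theorem 1.1 gives a minimal unit vector $\varphi$ for which $\Phi_\varphi\chi^{-1}$ equals $1$ on its support in $T$, and
\begin{equation}\label{eq:HN}
\max_{\varphi'\text{ minimal}}I(\varphi',\chi)\asymp_q I(\varphi,\chi)\asymp_q\left(\frac{C(\pi\times\pi^\vee)}{C(\pi\times\pi_{\chi^{-1}})}\right)^{1/4}.
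\end{equation}
The implied constants are bounded powers of $q$, and $I(\varphi,\chi)$ is evaluated case by case. An appendix to \cite{HN} covers all odd $p$ under further hypotheses. Hu, Shu and Yin \cite{HSY} deduce formulas for newvectors. For the split torus, Hammonds \cite{Ha} computes relative characters in the conductor dropping range. Both papers assume that $p$ is odd.

The proof of \eqref{eq:HN} uses the exponential map and the parametrisation of $\pi$ by a character of a tame quadratic extension. For $p=2$ neither is available in the form required, and $\pi$ need not even be dihedral.

\subsection{The choice of test vectors}
Twisting $\pi$ and $\chi$ together does not change $I(\varphi,\chi)$. So we assume throughout that $\pi$ has the least depth among its twists, and we call this depth $\ell$. For a point $x$ of the building of $B^\times$, let $\g_{x,i}\supset\g_{x,i+}$ be the Moy--Prasad lattices in $B$, recalled in Section \ref{sec:semi}.

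\begin{defn}\label{def:min}
A nonzero $\varphi\in\pi$ is a \emph{minimal vector} if, for some $x$, it is an eigenvector of $1+\g_{x,\ell/2+}$ and is fixed by $1+\g_{x,\ell+}$. We write $I_{\max}$ for the supremum of $I(\varphi,\chi)$ over the minimal unit vectors.
\end{defn}

For cuspidal $\pi$ these are the minimal vectors of \cite{HN}; see Remark \ref{rem:same}. For principal series they include the microlocal lifts of \cite{Ne}.

\subsection{Main results}
Extend the normalised valuation $v$ of $F$ to $E$, taking the minimum over the two coordinates if $E$ splits. For real $i>0$ let $T_i\subset T$ be the image of $\{t:v(t-1)\geq i\}$. Let $T_0$ be the maximal compact subgroup of $T$. With $e_E$ the ramification index,
\begin{equation}\label{eq:vol}
\Vol(T_0)=e_E,\qquad \Vol(T_i)=L(1,\eta)\,q^{-\lceil i-(e_E-1)/2\rceil}\quad(i>0).
\end{equation}
Writing $\sw$ for the Swan conductor, put
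\begin{equation}\label{eq:r}
r=\frac{\sw(\pi\times\pi_{\chi^{-1}})-\sw(\pi\times\pi^\vee)-2\sw(\eta)}{4}.
\end{equation}

\begin{theo}\label{thm:main}
Let $F,B,E,\pi,\chi$ be as above, and suppose that $\Hom_{E^\times}(\pi,\chi)\neq0$. Then $r\geq0$. When $E$ splits, write $\chi=(\chi_1,\chi_2)$.
\begin{enumerate}
\item Suppose that $E$ is a field, or that $E$ splits and $L(s,\pi\otimes\chi_1^{-1})=1$. Then there is a minimal unit vector $\varphi$ such that $\Phi_\varphi\chi^{-1}$, as a function on $T$, is the characteristic function of $T_r$. Moreover
\[
I_{\max}=I(\varphi,\chi)=\Vol(T_r).
\]
\item In the remaining case write $L(s+\frac12,\pi\otimes\chi_1^{-1})=\prod_{j=1}^n(1-\rho_jq^{-s})^{-1}$ with $\rho_j\neq0$. Then $r=0$, the supremum is attained, and
\[
I_{\max}=1+\sum_{j=1}^n\frac{1-|\rho_j|^2}{|1-\rho_j|^2}.
\]
\end{enumerate}
\end{theo}

\begin{rem}
\begin{enumerate}
\item If $\Hom_{E^\times}(\pi,\chi)=0$ then $I(\cdot,\chi)$ vanishes. So no non-archimedean case is left open. Cuspidal representations always fall under part (1) of the theorem.
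\item In dimension four the Artin and Swan conductors differ by at most $4$. Part (1) therefore gives
\[
I_{\max}\asymp_q q^{\sw(\eta)/2}\left(\frac{C(\pi\times\pi^\vee)}{C(\pi\times\pi_{\chi^{-1}})}\right)^{1/4}.
\]
For every odd $p$ this is \eqref{eq:HN}. For $p=2$ the extra factor is not a bounded power of $q$. Indeed $\sw(\eta)$ can be as large as $2v(2)$ in characteristic zero, and it is unbounded for a fixed field of characteristic two.
\end{enumerate}
\end{rem}

We outline the proof for $\ell>0$. The eigencharacter of a minimal vector is given by an element $\alpha\in B$. As in \cite{HN}, we compare $\alpha$ with $E=F[\beta]$ through the commutator $[\alpha,\beta]$. Its size determines the support of $\Phi_\varphi$ on $T$. We then make the commutator as small as possible among test vectors. A deformation in the building, of the kind used by Moy and Prasad \cite{MP}, shows that the leading term of the optimal commutator is invertible, unless the commutator is negligible.

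It remains to express the optimal size by conductors, without knowing the parameter of $\pi$ explicitly. For a field $E$ this rests on the following result. Let $y$ be the point fixed by $E^\times$, let $B^1$ be the norm one group, and let $E^\perp$ be the orthogonal complement of $E$ for the trace form. For $i>0$ put
\begin{equation}\label{eq:S}
\Omega_{y,i}=(E^\perp\cap\g_{y,i})+\g_{y,2i},\qquad S_i=B^1\cap(1+\Omega_{y,i}).
\end{equation}

\begin{theo}\label{thm:level}
Suppose that $E$ is a field and $\ell>0$. Let $\varphi_\chi\in\pi$ be a nonzero vector on which $E^\times$ acts by $\chi$. Then $S_i$ fixes $\varphi_\chi$ if and only if
\[
4i>\sw(\pi\times\pi_{\chi^{-1}})-2\sw(\eta).
\]
\end{theo}

\begin{rem}
This is a counterpart, for arbitrary $\chi$, of the description of test vectors by orders containing $O_E$ in \cite{GP}. The proof writes the Rankin--Selberg $\gamma$-factor in terms of Bessel functions. Formulas of that kind go back to Soudry \cite{So}; see also G\'erardin and Li \cite{GL}. We prove the version that we need.
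\end{rem}

\subsection{Organisation of the paper}
Section \ref{sec:not} fixes notation and collects facts about lattices. Section \ref{sec:min} studies minimal vectors of positive depth relative to the torus. Section \ref{sec:cond} proves Theorem \ref{thm:level}, and Section \ref{sec:period} proves Theorem \ref{thm:main}.

\section{Notations and preliminary results}\label{sec:not}
\subsection{Basics}
Let $\p=\varpi O_F$ be the maximal ideal and $\mathbf k$ the residue field. Fix an additive character $\psi$ that is trivial on $\p$ and nontrivial on $O_F$. On $B$ we have the involution $X\mapsto\overline X$ and the reduced trace and norm $\Tr$, $\Nm$. For $X\in E^\perp$ and $e\in E$ we have $Xe=\overline eX$.

Put $E_i=\{e:v(e)\geq i\}$ and $E_{i+}=\{e:v(e)>i\}$. Choose $\beta$ with $O_E=O_F[\beta]$, taking a uniformizer if $E$ is ramified and $(1,0)$ if $E$ splits. With $\kappa=v(\beta)=(e_E-1)/2$, we have for $a,b\in F$
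\begin{equation}\label{eq:beta}
v(a+b\beta)=\min\{v(a),v(b)+\kappa\},\qquad v(\Tr\beta)\geq\kappa,\qquad v(\Nm\beta)\geq2\kappa .
\end{equation}
So for $i>0$ the group $T_i$ consists of the classes of $1+b\beta$ with $v(b)+\kappa\geq i$. It is the image of the units of the order $O_F+\p^{\lceil i-\kappa\rceil}O_E$, which gives \eqref{eq:vol}. Let $\dep(\chi)$ be the least $i\geq0$ such that $\chi$ is trivial on $1+E_{i+}$.

We use the following standard facts.
\begin{enumerate}
\item[(a)] The local Langlands correspondence preserves $\gamma$-factors of pairs \cite{HT,LRS}. The Jacquet--Langlands correspondence preserves the $\gamma$-factors of all twists, up to a sign depending only on $B$ \cite{JL,GJ}.
\item[(b)] For a Weil--Deligne representation $\sigma$ we have $c(\sigma)=\sw(\sigma)+\dim\sigma-\deg L(s,\sigma)$, and $\epsilon(s,\sigma,\psi)$ is a constant times $q^{-(c(\sigma)-\dim\sigma)s}$. Hence
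\begin{equation}\label{eq:ord}
\sw(\sigma)=\ord_{q^{-s}=0}\gamma(s,\sigma,\psi).
\end{equation}
\item[(c)] If $E$ is a field, the conductor formula for induced representations reads
\begin{equation}\label{eq:ind}
\sw(\Ind_E^F\chi)=2\dep(\chi)+\sw(\eta).
\end{equation}
\item[(d)] The depth of a representation is the least $i\geq0$ such that some $1+\g_{x,i+}$ fixes a nonzero vector. It is $\max_j\sw(\mu_j)$ for a principal series $\mu_1\boxplus\mu_2$, and half the Swan conductor for a discrete series \cite[\S\S25, 26, 56]{BH}. In particular $\ell=\sw(\mu_1/\mu_2)$ for a principal series, and $\ell=0$ if the transfer of $\pi$ is a twist of the Steinberg representation.
\end{enumerate}

\subsection{The invariant functional}\label{sec:lambda}
From now on we assume $\Hom_{E^\times}(\pi,\chi)\neq0$.

If $E$ is a field, the $\chi$-eigenspace of $\pi$ is a line. Gelfand's argument proves this in any characteristic. Indeed, for invertible $j\in E^\perp$, the anti-involution $e+e'j\mapsto e-\overline{e'}j$ fixes $E$, and by Hilbert 90 it preserves every $E^\times$-conjugacy class. Let $\varphi_\chi$ be a unit vector in this line and put $\lambda(\varphi)=\langle\varphi,\varphi_\chi\rangle$.

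If $E$ splits, take it to be the diagonal algebra and put $\pi'=\pi\otimes\chi_1^{-1}$. Realise $\pi'$ in its Kirillov model, where the invariant norm is that of $L^2(F^\times)$ with $\Vol(O_F^\times)=1$. Put $\lambda(\varphi)=\int_{F^\times}\varphi(a)\,d^\times a$. This converges absolutely because $\pi'$ is unitary.

In both cases $\lambda$ is a nonzero element of $\Hom_{E^\times}(\pi,\chi)$, and
\begin{equation}\label{eq:Ilambda}
I(\varphi,\chi)=\Vol(T_0)\,|\lambda(\varphi)|^2 .
\end{equation}
Averaging $\chi^{-1}(t)\pi(t)\varphi$ over a compact subgroup of $T$ is an orthogonal projection. It preserves $\lambda(\varphi)$, and hence $I(\varphi,\chi)$.

\subsection{Semi-valuations}\label{sec:semi}
If $B$ is a division algebra, its building $\X$ is one point $x$, and we put $w_x=\frac12v\circ\Nm$. If $B=\End(U)$ with $\dim U=2$, then $\X$ is the tree of additive norms $\nu$ on $U$ modulo constants. For $x=[\nu]$ we put $w_x(X)=\min_{u\neq0}(\nu(Xu)-\nu(u))$. In a basis $e_1,e_2$ that splits $\nu$, with $\tau=\nu(e_1)-\nu(e_2)$,
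\begin{equation}\label{eq:matrix}
w_x(X)=\min\{v(X_{11}),\,v(X_{22}),\,v(X_{12})+\tau,\,v(X_{21})-\tau\}.
\end{equation}
The distance is $d([\nu],[\nu'])=\sup(\nu-\nu')-\inf(\nu-\nu')$. Edges have length one, and $|w_x-w_{x'}|\leq d(x,x')$.

In both cases $w_x(XY)\geq w_x(X)+w_x(Y)$, $w_x(\overline X)=w_x(X)$, $v(\Tr X)\geq w_x(X)$ and $v(\Nm X)\geq2w_x(X)$. Put $\g_{x,i}=\{w_x\geq i\}$ and $\g_{x,i+}=\{w_x>i\}$. For the pairing $\psi(\Tr XY)$, the lattice dual to $\g_{x,i}$ is $\g_{x,(-i)+}$. For fixed $x$ and $i$, and all $x'$ close enough to $x$,
\begin{equation}\label{eq:nest}
\g_{x,i+}\subset\g_{x',i+}\subset\g_{x',i}\subset\g_{x,i}.
\end{equation}

The ring $\gr_xB=\bigoplus_i\g_{x,i}/\g_{x,i+}$ is a quaternion algebra over the graded field $\gr F=\mathbf k[\varpi^{\pm1}]$. It is either $\End(\gr U)$ or a graded division algebra. As in any quaternion algebra, the centraliser of a non-central homogeneous element $Z$ is $\gr F+\gr F\cdot Z$. The \emph{symbol} $\widetilde X$ of $X\neq0$ is its image in degree $w_x(X)$. If $v(\Tr X)>w_x(X)$ and $v(\Nm X)>2w_x(X)$, then $\widetilde X^2=0$ by Cayley--Hamilton.

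\begin{lem}\label{lem:move}
Suppose that $\widetilde X$ is nilpotent at $x$, and that $\widetilde Y$ preserves $\ker\widetilde X\subset\gr U$. Then there are points $x'$ arbitrarily close to $x$ with $w_{x'}(X)>w_x(X)$ and $w_{x'}(Y)\geq w_x(Y)$.
\end{lem}
\begin{proof}
Lift a homogeneous basis of $\gr U$ whose first vector spans $\ker\widetilde X$. This gives a splitting basis in which $\widetilde X$ is strictly upper triangular and $\widetilde Y$ is upper triangular. Now increase $\tau$ slightly in \eqref{eq:matrix}.
\end{proof}

\begin{lem}\label{lem:det}
If $i>0$, $X\in\g_{x,i}$ and $\Tr X=0$, then $1+X+Y\in B^1$ for some $Y\in\g_{x,2i}$.
\end{lem}
\begin{proof}
We have $\Nm(1+X)=1+\Nm X\in1+\p^{\lceil2i\rceil}$. This group equals $\Nm(1+\g_{x,2i})$, as one sees on diagonal matrices or on an unramified quadratic subfield. Multiply $1+X$ by a suitable element of $1+\g_{x,2i}$.
\end{proof}

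\subsection{Lattices adapted to the torus}
Put $D(x)=\kappa-w_x(\beta)$. The norm of $\beta$, or its trace if $E$ splits, shows that $D(x)\geq0$. Let $\X_E=\{y:D(y)=0\}$. We define $\Omega_{y,i}$ by \eqref{eq:S} for every $y\in\X_E$.

\begin{lem}\label{lem:proj}
\begin{enumerate}
\item For $y\in\X_E$ we have $w_y=v$ on $E$. If $E$ splits, $\X_E$ is the apartment of $T$. If $E$ is a field, $\X_E$ is a single point $y$, and $w_y=\frac12v\circ\Nm$ on $E^\perp$.
\item For each $x$ there is $y\in\X_E$ with $d(x,y)\leq D(x)$ and $w_y\geq w_x$ on $E^\perp$. Moreover $D(x)=d(x,\X_E)$.
\item Let $y\in\X_E$ and $\alpha\in B$. The character $X\mapsto\psi(\Tr\alpha X)$ is trivial on $E^\perp\cap\g_{y,i}$ if and only if $i>\kappa-w_y([\alpha,\beta])$.
\end{enumerate}
\end{lem}
\begin{proof}
Parts (1) and (2) are clear for a division algebra, so for these let $B=\End(U)$.

(1) By \eqref{eq:beta}, $[\nu]\in\X_E$ means that $\nu(eu)\geq v(e)+\nu(u)$ for all $e\in E$ and $u\in U$. For split $E$ this says that the eigenlines of $\beta$ split $\nu$. For a field, apply it also to $e^{-1}$. Identifying $U$ with $E$, we find that $\nu-v$ is constant. The space $E^\perp$ then consists of the maps $u\mapsto e\overline u$, which gives the last claim.

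(2) Let $x=[\nu]$ and put $\nu'(u)=\min\{\nu(u),\nu(\beta u)-\kappa\}$. Then $\nu-D(x)\leq\nu'\leq\nu$. From $\beta^2=\Tr(\beta)\beta-\Nm\beta$ and \eqref{eq:beta} we get $\nu'(\beta u)\geq\kappa+\nu'(u)$. So $y=[\nu']$ lies in $\X_E$. For $X\in E^\perp$ we have $\beta X=\Tr(\beta)X-X\beta$, which gives $\nu'(Xu)\geq w_x(X)+\nu'(u)$. Finally $D(x)\leq d(x,\X_E)$, because $|w_x(\beta)-w_y(\beta)|\leq d(x,y)$.

(3) By duality the character is trivial exactly when $\alpha\in E+\g_{y,(-i)+}$. We may assume $\alpha\notin E$. Choose $\alpha_1\in\alpha+E$ with $w_y(\alpha_1)$ maximal. Then $\widetilde\alpha_1$ is not in $\gr F+\gr F\cdot\widetilde\beta$, so it does not commute with the non-central element $\widetilde\beta$. Hence $w_y([\alpha,\beta])=w_y([\alpha_1,\beta])=w_y(\alpha_1)+\kappa$, and the claim follows.
\end{proof}

\begin{lem}\label{lem:S}
Let $E$ be a field and $i>0$. Then $S_i$ is a compact open subgroup of $B^1$ normalised by $E^\times$, and
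\[
S_i=\{h\in B^1:\ \psi(\Tr(e(h-1)))=1\text{ for all }e\in E_{(-2i)+}\}.
\]
\end{lem}
\begin{proof}
The lattice $\Omega_{y,i}\subset\g_{y,0+}$ is closed under products and normalised by $E^\times$. This gives the first claim. By duality the set on the right is $B^1\cap(1+E^\perp+\g_{y,2i})$, which contains $S_i$. Conversely, let $1+X+Y\in B^1$ with $X\in E^\perp$ and $Y\in\g_{y,2i}$. Then
\[
\Nm X=-\Tr Y-\Nm Y-\Tr(X\overline Y).
\]
By Lemma \ref{lem:proj}(1) we get $2w_y(X)\geq\min\{2i,\,w_y(X)+2i\}$. Thus $w_y(X)\geq i$.
\end{proof}

\section{Minimal vectors of positive depth}\label{sec:min}
In this section $\ell>0$.

\subsection{The eigencharacters}
The characters of the abelian group $(1+\g_{x,\ell/2+})/(1+\g_{x,\ell+})$ are
\[
\psi_\alpha(1+X)=\psi(\Tr\alpha X),\qquad\alpha\in\g_{x,-\ell}/\g_{x,-\ell/2}.
\]
Let $V(x,\alpha)$ be the $\psi_\alpha$-eigenspace in $\pi$. The minimal vectors are the nonzero elements of these spaces. They exist by the definition of depth and are permuted by $B^\times$, so they span $\pi$. Hence the set
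\[
\PP=\{(x,\alpha):\ \alpha\in\g_{x,-\ell},\ \lambda\neq0\text{ on }V(x,\alpha)\}
\]
is not empty. By \eqref{eq:Ilambda}, only the pairs in $\PP$ contribute to $I_{\max}$.

The next lemma is the usual property of fundamental strata; compare \cite[\S\S12, 13]{BH}.

\begin{lem}\label{lem:nondeg}
If $V(x,\alpha)\neq0$, the image of $\alpha$ in $\g_{x,-\ell}/\g_{x,(-\ell)+}$ is not the sum of a central and a nilpotent element. In particular $w_x(\alpha)=-\ell$.
\end{lem}
\begin{proof}
Suppose that $\alpha-z$ has nilpotent image, where $z=0$, or $z\in F$ and $v(z)=-\ell$. Choose a character $\mu$ of $F^\times$ with $\mu(1+a)=\psi(-za)$ for $v(a)\geq\ell$. Then $1+\g_{x,\ell}$ acts by $\psi_{\alpha-z}$ on a nonzero vector of $\pi\otimes\mu$. By Lemma \ref{lem:move} and \eqref{eq:nest} there is $x'$ with $w_{x'}(\alpha-z)>-\ell$ and $\g_{x',\ell}\subset\g_{x,\ell}$. The vector is fixed by $1+\g_{x',\ell}$. So $\pi\otimes\mu$ has depth less than $\ell$, a contradiction.
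\end{proof}

\begin{rem}\label{rem:same}
Let $\pi$ be cuspidal. By \cite[\S\S15, 56]{BH} it is compactly induced from a type $(J,\Lambda)$, which restricts to a multiple of some $\psi_{\alpha_0}$ at a point $x_0$. Here $\alpha_0$ is a minimal element of a quadratic field, and only $J$ intertwines $\psi_{\alpha_0}$. Thus $V(x_0,\alpha_0)=\Lambda$. If $V(x,\alpha)\neq0$, then $\psi_\alpha$ and $\psi_{\alpha_0}$ intertwine. After conjugation, $\alpha+\g_{x,-\ell/2}$ and $\alpha_0+\g_{x_0,-\ell/2}$ have a common element. It is again minimal, which forces $x=x_0$. So our minimal vectors are the nonzero vectors in the translates of $\Lambda$, as in \cite{HN}.
\end{rem}

For $(x,\alpha)\in\PP$ define
\begin{equation}
\Delta=[\alpha,\beta]\in E^\perp,\qquad R(x,\alpha)=\max\{\ell/2,\ \kappa-w_x(\Delta)\}.
\end{equation}

\begin{lem}\label{lem:DR}
For $(x,\alpha)\in\PP$ and $R=R(x,\alpha)$ we have $R-D(x)=\min\{R,\ell\}$.
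\end{lem}
\begin{proof}
If $D(x)=0$, then $w_x(\Delta)\geq\kappa-\ell$, so $R\leq\ell$. If $D(x)>0$, then $\widetilde\beta$ is nilpotent by \eqref{eq:beta}. By Lemma \ref{lem:nondeg} it does not commute with $\widetilde\alpha$. So $w_x(\Delta)=-\ell+\kappa-D(x)$, and $R=\ell+D(x)$.
\end{proof}

\subsection{The support of the matrix coefficient on the torus}
\begin{prop}\label{prop:supp}
Let $(x,\alpha)\in\PP$ and $i=R(x,\alpha)-\ell/2$.
\begin{enumerate}
\item $T_i$ preserves $V(x,\alpha)$, and this space contains a unit vector on which $T_i$ acts by $\chi$.
\item If $i>0$ and $\varphi\in V(x,\alpha)$, then $\Phi_\varphi$ vanishes on $T\setminus T_i$.
\end{enumerate}
So if $i>0$ or $E$ is a field, the maximum of $I(\cdot,\chi)$ on the unit vectors of $V(x,\alpha)$ is $\Vol(T_i)$.
\end{prop}
\begin{proof}
Write $w=w_x$. For $t=a+b\beta$ we have $\alpha t-t\alpha=b\Delta$. By definition $w(\Delta)\geq\kappa-i-\ell/2$, with equality if $i>0$. By Lemma \ref{lem:DR}, $D(x)<i$ if $i>0$, and $D(x)=0$ if $i=0$.

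(1) If $i>0$, take $t=1+b\beta$ with $v(b)+\kappa\geq i$. Then $w(b\beta)\geq i-D(x)>0$, so $t$ fixes $x$ and $w(t^{-1})=0$. If $i=0$, every $t=a+b\beta$ representing an element of $T_0$ fixes $x$, and $w(t^{-1})=-v(t)\geq-v(b)-\kappa$. In both cases
\[
\alpha-t\alpha t^{-1}=b\Delta t^{-1}\in\g_{x,-\ell/2}.
\]
So $t$ preserves $V(x,\alpha)$. Now average over $T_i$ a vector on which $\lambda$ is nonzero.

(2) Suppose that $\Phi_\varphi(t)\neq0$, with $t=a+b\beta$ and $b\neq0$. Then $\psi_\alpha$ and its conjugate by $t$ agree on the intersection of their domains. By duality
\[
\alpha-t\alpha t^{-1}\in\g_{x,-\ell/2}+t\g_{x,-\ell/2}t^{-1}.
\]
Multiplying by $t$ on the right gives $w(b\Delta)\geq w(t)-\ell/2$, that is,
\[
w(t)\leq v(b)+\kappa-i<v(b)+\kappa-D(x)=w(b\beta).
\]
Hence $v(a)=w(t)\leq v(b)+\kappa-i$. This says that $t\in T_i$.
\end{proof}

\subsection{Optimal pairs}
Let $R_0$ be the infimum of $R$ on $\PP$. Call a pair in $\PP$ \emph{optimal} if $R(x,\alpha)=R_0$.

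\begin{prop}\label{prop:opt}
Optimal pairs exist. If $R_0>\ell/2$, every optimal pair satisfies $v(\Nm\Delta)=2w_x(\Delta)$.
\end{prop}
\begin{proof}
The torus acts on $\PP$ and preserves $R$. Let $(x_n,\alpha_n)$ be a minimising sequence. The numbers $D(x_n)$ are bounded by Lemma \ref{lem:DR}, and $\X_E$ is compact modulo $T$. After translating and passing to a subsequence, we have $x_n\to x$ and $\alpha_n\to\alpha\in\g_{x,-\ell}$. By \eqref{eq:nest}, $V(x_n,\alpha_n)\subset V(x,\alpha)$ for large $n$. So $(x,\alpha)\in\PP$, and this pair is optimal because $R$ is continuous.

Now let $(x,\alpha)$ be optimal with $R_0>\ell/2$, and suppose that $v(\Nm\Delta)>2w_x(\Delta)$. As $\Tr\Delta=0$, the symbol $\widetilde\Delta$ is nilpotent. As also $\Tr(\Delta\alpha)=0$, we have $\Delta\alpha=\overline\alpha\Delta$, so $\widetilde\alpha$ preserves $\ker\widetilde\Delta$. Lemma \ref{lem:move} gives $x'$ with
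\[
w_{x'}(\alpha)\geq-\ell,\qquad w_{x'}(\Delta)>\kappa-R_0 .
\]
We take $x'$ so close to $x$ that \eqref{eq:nest} holds for $i=\ell/2$ and $i=\ell$, and that $d(x,x')<R_0-\ell/2-D(x)$. The last number is positive by Lemma \ref{lem:DR}.

The group $K=1+\g_{x',\ell/2+}$ contains $1+\g_{x,\ell/2+}$ and lies in $1+\g_{x,\ell/2}$. The latter group fixes $x$ and the coset $\alpha+\g_{x,-\ell/2}$. So $K$ preserves $V(x,\alpha)$. Its subgroup $1+\g_{x',\ell+}\subset1+\g_{x,\ell}$ acts there through $\psi_\alpha$, hence trivially. Decompose $V(x,\alpha)$ under $K$ and choose an eigenspace on which $\lambda\neq0$. We obtain $(x',\alpha')\in\PP$ with $\alpha'-\alpha\in\g_{x,-\ell/2}$. Then
\[
w_{x'}([\alpha'-\alpha,\beta])\geq-\ell/2+\kappa-D(x)-d(x,x')>\kappa-R_0 .
\]
Therefore $w_{x'}([\alpha',\beta])>\kappa-R_0$. This gives $R(x',\alpha')<R_0$, a contradiction.
\end{proof}

\begin{prop}\label{prop:omega}
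Let $(x,\alpha)\in\PP$ and $R=R(x,\alpha)$, and let $y$ be as in Lemma \ref{lem:proj}(2).
\begin{enumerate}
\item For $i>R$, the group $1+\Omega_{y,i}$ acts trivially on $V(x,\alpha)$.
\item If the pair is optimal and $R>\ell/2$, then $w_y(\Delta)=\frac12v(\Nm\Delta)=\kappa-R$, and $1+\Omega_{y,R}$ acts on $V(x,\alpha)$ through $\psi_\alpha$.
\item If the pair is optimal, some element of $B^1\cap(1+\Omega_{y,R})$ acts on $V(x,\alpha)$ by a scalar different from $1$.
\end{enumerate}
\end{prop}
\begin{proof}
Suppose that $i\geq R$ and $i>\ell/2$. By Lemma \ref{lem:DR} we have $i-D(x)>\ell/2$, and so $2i-D(x)>\ell$. Since $d(x,y)\leq D(x)$,
\[
\g_{y,i}\subset\g_{x,\ell/2+},\qquad\g_{y,2i}\subset\g_{x,\ell+}.
\]
Thus $1+\Omega_{y,i}$ acts through $\psi_\alpha$, and this character does not see the summand $\g_{y,2i}$. We also have $w_y(\Delta)\geq w_x(\Delta)\geq\kappa-R$. So (1) follows from Lemma \ref{lem:proj}(3).

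Under the hypotheses of (2), Proposition \ref{prop:opt} forces equality in $w_x(\Delta)\leq w_y(\Delta)\leq\frac12v(\Nm\Delta)$. This proves (2). Lemma \ref{lem:proj}(3) then gives $X\in E^\perp\cap\g_{y,R}$ with $\psi(\Tr\alpha X)\neq1$. Applying Lemma \ref{lem:det} to $X$ proves (3) when $R>\ell/2$.

If $R=\ell/2$, then $y=x$ and $\Omega_{y,R}\supset\g_{x,\ell}$. By Lemma \ref{lem:nondeg}, $\alpha\notin F+\g_{x,(-\ell)+}$. By duality there is $X\in\g_{x,\ell}$ with $\Tr X=0$ and $\psi(\Tr\alpha X)\neq1$. Apply Lemma \ref{lem:det} again.
\end{proof}

\section{Conductors and the level of the eigenvector}\label{sec:cond}
In this section $C$ denotes a nonzero constant, independent of $s$ and of the twisting character, which may change from line to line.

\subsection{Bessel functions}
Let $\sigma$ be a generic irreducible representation of $\GL_2(F)$, with central character $\omega_\sigma$. Its Bessel function $j_{\sigma,\psi}$ on $F^\times$ is defined by
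\begin{equation}\label{eq:j}
\int_{F^\times}j_{\sigma,\psi}(a)\mu^{-1}(a)|a|^{1/2-s}d^\times a=\gamma(s,\sigma\otimes\mu,\psi)\quad\text{for all characters }\mu,
\end{equation}
read as an identity of Laurent series in $q^s$. For highly ramified $\mu$ the right side is a constant times $q^{-2\sw(\mu)s}$. So only finitely many $\mu|_{O_F^\times}$ contribute to each coset of $O_F^\times$, and $j_{\sigma,\psi}$ is a locally constant function. Let $w_0=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $\varphi\in C_c^\infty(F^\times)$ in the Kirillov model, the local functional equation \cite[Theorem 2.18]{JL} says that
\begin{equation}\label{eq:w0}
(\sigma(w_0)\varphi)(b)=\omega_\sigma(-b)\int_{F^\times}j_{\sigma,\psi}(ab)\varphi(a)\,d^\times a .
\end{equation}
If $\sigma$ is supercuspidal, each $\gamma$-factor in \eqref{eq:j} is a monomial. In that case
\begin{equation}\label{eq:first}
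\min\{-v(a):j_{\sigma,\psi}(a)\neq0\}=\min_\mu\sw(\sigma\otimes\mu).
\end{equation}

\begin{prop}\label{prop:RS}
Let $\sigma_1,\sigma_2$ be unitary generic irreducible representations of $\GL_2(F)$, with $\sigma_1$ supercuspidal. Put $\omega=\omega_{\sigma_1}\omega_{\sigma_2}$ and
\[
A_k=\int_{v(a)=-k}j_{\sigma_1,\psi}(a)\,j_{\sigma_2,\psi^{-1}}(a)\,d^\times a .
\]
Then $\sw(\sigma_1\times\sigma_2)=2\sw(\omega)+\min\{k:A_k\neq0\}$.
\end{prop}
\begin{proof}
By \eqref{eq:ord} and \eqref{eq:first}, it suffices to show that for $\Re s>1/2$
\begin{equation}\label{eq:RS}
\gamma(s,\sigma_1\times\sigma_2,\psi)=C\,\gamma(2s-1,\omega,\psi)\sum_kA_kq^{-ks}.
\end{equation}

Let $W_1,W_2$ be the Whittaker functions, for $\psi$ and $\psi^{-1}$ respectively, whose Kirillov functions are the characteristic function of $O_F^\times$. The product $W_1(g)W_2(g)$ depends only on the bottom row $u$ and the determinant $b$ of $g$. Call it $H(u,b)$, and put
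\[
f_s(u)=\int_{F^\times} H(u,b)|b|^{s-1}d^\times b,\qquad f'_s(u)=\int_{F^\times} H(u,b)\omega^{-1}(b)|b|^{-s}d^\times b .
\]
As $\sigma_1$ is supercuspidal, the integrands have compact support, locally uniformly in $u\neq0$. Since $H(zu,z^2b)=\omega(z)H(u,b)$, the functions $f_s$ and $f_s'$ are homogeneous for the characters $\omega|\cdot|^{2s-2}$ and $\omega^{-1}|\cdot|^{-2s}$. Jacquet's functional equation \cite[Theorem 14.8]{Ja} states that for a Schwartz function $\Xi$ on $F^2$
\[
\gamma(s,\sigma_1\times\sigma_2,\psi)\int\Xi f_s\,du=C\int\widehat\Xi f'_s\,du,\qquad\widehat\Xi(u)=\int\Xi(u')\psi(u_1u_2'-u_2u_1')\,du'.
\]
Both sides converge for $0<\Re s<1$.

Let $\Xi$ be the characteristic function of a small ball around $(0,1)$, on which $f_s=1$. Then $\widehat\Xi(u)$ is the volume of the ball times $\psi(u_1)$ on a large ball around $0$, and vanishes elsewhere. Write $u=z(1,m)$, so that $du=|z|\,dz\,dm$. The $z$-integral is that of $\psi(z)\omega^{-1}(z)|z|^{1-2s}$ over a ball around $0$. It is bounded independently of that ball, and equals $C\gamma(2s-1,\omega,\psi)$ when the ball is large. By homogeneity, $\iint|H((1,m),b)|\,|b|^{-\Re s}d^\times b\,dm$ converges for $\Re s>1/2$. Shrinking the support of $\Xi$ and using dominated convergence, we get for $1/2<\Re s<1$
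\[
\gamma(s,\sigma_1\times\sigma_2,\psi)=C\,\gamma(2s-1,\omega,\psi)\int_{F^\times}\int_FH((1,m),b)\,\omega^{-1}(b)\,dm\,|b|^{-s}d^\times b .
\]
Take $g=\left(\begin{smallmatrix}b&0\\0&1\end{smallmatrix}\right)w_0\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$. By \eqref{eq:w0},
\[
H((1,m),b)\,\omega^{-1}(b)=\omega(-1)\iint_{(O_F^\times)^2}j_{\sigma_1,\psi}(a_1b)\,j_{\sigma_2,\psi^{-1}}(a_2b)\,\psi(m(a_1-a_2))\,d^\times a_1\,d^\times a_2 .
\]
By Parseval's formula its integral over $m$ is $CA_{-v(b)}$. Thus the series in \eqref{eq:RS} converges for $\Re s>1/2$. The identity holds in the strip, and so in the half plane by continuation.
\end{proof}

\begin{cor}\label{cor:ad}
For every $\pi$ we have $\sw(\pi\times\pi^\vee)=2\ell$.
\end{cor}
\begin{proof}
If $\pi$ is not cuspidal, this follows from (d). Otherwise let $\sigma_1$ be its transfer and $\sigma_2=\sigma_1^\vee$. The two Bessel functions are complex conjugates. By \eqref{eq:first} and (d), the first nonzero $A_k$ has $k=2\ell$.
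\end{proof}

\subsection{Proof of Theorem \ref{thm:level}}
Let $E$ be a field and $\ell>0$. As $E^\times$ normalises $S_i$, the average of $\varphi_\chi$ over $S_i$ is again a $\chi$-eigenvector. By multiplicity one it is $\varphi_\chi$ or $0$. For an optimal pair, $\varphi_\chi$ is not orthogonal to $V(x,\alpha)$. So parts (1) and (3) of Proposition \ref{prop:omega} give
\begin{equation}\label{eq:threshold}
M(i):=\int_{S_i}\Phi_{\varphi_\chi}(h^{-1})\,dh=\begin{cases}\Vol(S_i),&i>R_0,\\0,&0<i\leq R_0.\end{cases}
\end{equation}
In other words, $S_i$ fixes $\varphi_\chi$ exactly when $i>R_0$. It remains to prove
\begin{equation}\label{eq:goal}
\sw(\pi\times\pi_{\chi^{-1}})=4R_0+2\sw(\eta).
\end{equation}

\subsubsection{Cuspidal representations}
Apply Proposition \ref{prop:RS} with $\sigma_1$ the transfer of $\pi$ and $\sigma_2=\pi_{\chi^{-1}}$. Then $\omega=\eta$. We must show that the first nonzero $A_k$ has $k=4R_0$. By \eqref{eq:first}, $A_k=0$ for $k<2\ell$. Also $4R_0\geq2\ell>0$. So we may assume $k>0$.

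In the Godement--Jacquet functional equation \cite{GJ}, take the matrix coefficient $\Phi_{\varphi_\chi}$ and the characteristic function of a small ball around $1$. Use such a function also in Tate's functional equation over $E$, together with the inductivity of $\gamma$-factors. Coefficient by coefficient in $q^s$, this gives
\begin{align*}
\gamma(s,\sigma_1\otimes\mu,\psi)&=C\int_{B^\times}\Phi_{\varphi_\chi}(g^{-1})\,\psi(\Tr g)\,\mu^{-1}(\Nm g)|\Nm g|^{3/2-s}d^\times g,\\
\gamma(s,\sigma_2\otimes\mu,\psi^{-1})&=C\int_{E^\times}\chi(e)\,\psi(-\Tr e)\,\mu^{-1}(\Nm e)|\Nm e|^{1-s}d^\times e .
\end{align*}
Compare these with \eqref{eq:j}. The first identity shows that for $e\in E^\times$
\[
j_{\sigma_1,\psi}(\Nm e)=C|\Nm e|\int_{B^1}\Phi_{\varphi_\chi}(h^{-1}e^{-1})\,\psi(\Tr eh)\,dh .
\]
The second shows that $j_{\sigma_2,\psi^{-1}}(a)\,d^\times a$ is the image of $C\chi(e)\psi(-\Tr e)|\Nm e|^{1/2}d^\times e$ under the norm. Since $\Phi_{\varphi_\chi}(h^{-1}e^{-1})=\chi^{-1}(e)\Phi_{\varphi_\chi}(h^{-1})$, the character $\chi$ cancels. With $C_k\neq0$ and $de$ an additive Haar measure, we obtain
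\[
A_k=C_k\int_{B^1}\Phi_{\varphi_\chi}(h^{-1})\int_{v(e)=-k/2}\psi(\Tr(e(h-1)))\,de\,dh .
\]
The inner domain is $E_{-k/2}\setminus E_{(-k/2)+}$. By Lemma \ref{lem:S}, for small $\varepsilon>0$,
\[
A_k=C_k\Bigl(\Vol(E_{-k/2})\,M(\tfrac k4+\varepsilon)-\Vol(E_{(-k/2)+})\,M(\tfrac k4)\Bigr).
\]
The same lemma shows that $S_i=S_{i+\varepsilon}$ unless $4i\in\mathbb Z$. So \eqref{eq:threshold} implies that $4R_0$ is an integer, that $A_k=0$ for $k<4R_0$, and that $A_{4R_0}\neq0$. This proves \eqref{eq:goal}.

\subsubsection{Principal series}
If $\pi$ is not cuspidal, then $B=\End(U)$ and $\pi=\mu_1\boxplus\mu_2$, because $\ell>0$. Realise $\pi$ on the locally constant functions on $U\setminus\{0\}$ with $f(zu)=(\mu_2/\mu_1)(z)|z|^{-1}f(u)$, by
\[
(\pi(g)f)(u)=\mu_1(\Nm g)|\Nm g|^{1/2}f(\overline gu).
\]
Identify $U$ with $E$ and put $\chi'=\chi\cdot(\mu_1\circ\Nm)^{-1}$. Then $\varphi_\chi$ is a multiple of $f(u)=\chi'(\overline u)|\Nm u|^{-1/2}$. As $\chi'$ extends $\mu_2/\mu_1$, we have $\dep(\chi')\geq\ell>0$.

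For $h\in S_i$ we have $hu\in u(1+E_i)$. So $S_i$ fixes $f$ if $i>\dep(\chi')$. For $i=\dep(\chi')$, choose $e\in E_i$ with $\chi'(1+\overline e)\neq1$. Applying Lemma \ref{lem:det} to $X:u\mapsto e\overline u$ gives $h\in S_i$ with $h\cdot1\in(1+e)(1+E_{2i})$. Then $f(h\cdot1)\neq f(1)$. Hence $R_0=\dep(\chi')$.

The parameter of $\pi\times\pi_{\chi^{-1}}$ is $\Ind\chi'^{-1}\oplus\Ind\chi'$. So \eqref{eq:goal} follows from \eqref{eq:ind}. \qed

\section{Size of the local period integral}\label{sec:period}
We now prove Theorem \ref{thm:main}.

\subsection{The case of a field and positive depth}
By \eqref{eq:goal} and Corollary \ref{cor:ad} we have $r=R_0-\ell/2\geq0$. Proposition \ref{prop:supp}, applied to all pairs in $\PP$, gives $I_{\max}\leq\Vol(T_r)$. Applied to an optimal pair, it gives the required vector.

\subsection{The split torus}
Keep the notation of Section \ref{sec:lambda}, and allow $\ell=0$ for the moment. Since $\pi\otimes\chi_2^{-1}$ is dual to $\pi'$, Corollary \ref{cor:ad} gives
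\begin{equation}\label{eq:rsplit}
r=\tfrac12(\sw(\pi')-\ell).
\end{equation}
Write $L(s+\frac12,\pi')=\prod_{j=1}^n(1-\rho_jq^{-s})^{-1}$, where $0\leq n\leq2$ and $0<|\rho_j|<1$. For $m\geq1$, let $\VV(m)$ be the space of $\varphi$ such that $\pi'(g)\varphi=\omega_{\pi'}(g_{22})\varphi$ for all $g\in\GL_2(O_F)$ with $g_{21}\in\p^m$.

\begin{lem}\label{lem:old}
We have $r\geq0$, and $r=0$ if $n>0$. The space $\VV=\VV(\lfloor\ell\rfloor+2)$ is nonzero if and only if $r=0$. In that case its nonzero vectors are minimal, and the maximum of $I(\cdot,\chi)$ on its unit vectors is
\begin{equation}\label{eq:old}
1+\sum_{j=1}^n\frac{1-|\rho_j|^2}{|1-\rho_j|^2}.
\end{equation}
If $r=n=0$ and $\varphi\in\VV$ is a unit vector, then $\Phi_\varphi\chi^{-1}$ is the characteristic function of $T_0$.
\end{lem}
\begin{proof}
For a discrete series, $\sw(\pi')\geq2\ell$ by (d). So $r\geq0$, with equality exactly when $\pi$ and $\pi'$ both have depth zero. For $\pi=\mu_1\boxplus\mu_2$ put $s_j=\sw(\mu_j\chi_1^{-1})$. Then $\sw(\pi')=s_1+s_2$ and $\ell\leq\max s_j$, with equality if $\min s_j=0$. So $r\geq0$, with equality exactly when $\min s_j=0$. In both cases $n>0$ implies $r=0$. Also $r=0$ implies $\ell\in\mathbb Z$ and $\sw(\chi_1),\sw(\chi_2)\leq\ell$.

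By Casselman's theorem \cite{Ca}, $\VV(m)\neq0$ exactly when $m\geq c(\pi')=\sw(\pi')+2-n$. This gives the criterion for $\VV\neq0$.

Assume $r=0$. Let $x$ be the point of the standard apartment with $\tau=\ell/2+1$. Elements of $\g_{x,\ell/2+}$ have diagonal entries in $\p$, upper entry in $O_F$ and lower entry in $\p^{\ell+2}$. So for $g\in1+\g_{x,\ell/2+}$ the operator $\pi(g)$ acts on $\VV$ by $\chi_1(\det g)\omega_{\pi'}(g_{22})$. This is trivial on $1+\g_{x,\ell+}$. Hence the nonzero vectors of $\VV$ are minimal.

By the same theorem, $\VV=\VV(c(\pi')+n)$ is spanned by $n+1$ consecutive diagonal translates of the newvector. The Mellin transform of the newvector is a monomial times the $L$-factor. Up to a fixed power of $z$, the map $\varphi\mapsto\sum_k\varphi(\varpi^k)z^k$ therefore identifies $\VV$ with
\[
\Bigl\{Q(z)\Big/\prod_{j=1}^n(1-\rho_jz):\ Q\text{ a polynomial},\ \deg Q\leq n\Bigr\}.
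\]
The norm becomes the $L^2$-norm on the unit circle, and $\lambda$ becomes evaluation at $z=1$. This space has the Takenaka--Malmquist orthonormal basis
\[
1,\qquad z\,\frac{\sqrt{1-|\rho_j|^2}}{1-\rho_jz}\prod_{k<j}\frac{z-\overline{\rho_k}}{1-\rho_kz}\quad(1\leq j\leq n).
\]
The squared norm of $\lambda$ is the sum of the squared absolute values of these functions at $1$, which is \eqref{eq:old}. If $n=0$, then $\VV$ is spanned by the characteristic function of one coset of $O_F^\times$. This gives the last claim.
\end{proof}

Now let $\ell>0$. We make two observations.

First, let $(x,\alpha)\in\PP$ with $R(x,\alpha)=\ell/2$. Then $x$ lies in the standard apartment, with some parameter $\tau$, and $T_0$ preserves $V(x,\alpha)$. Put $m_1=\lfloor\ell/2-\tau\rfloor+1$ and $m_2=\lfloor\ell/2+\tau\rfloor+1$, so that $1\leq m_1+m_2\leq\lfloor\ell\rfloor+2$. By Proposition \ref{prop:omega}(1), $V(x,\alpha)$ is fixed by the upper unipotent matrices with entry in $\p^{m_1}$ and by the lower ones with entry in $\p^{m_2}$. By the Iwahori factorisation, the $\chi$-eigenspace of $T_0$ in $V(x,\alpha)$ lies in a $T$-translate of $\VV$. This eigenspace is nonzero, so $r=0$. Averaging over $T_0$ shows that $I(\cdot,\chi)$ is at most \eqref{eq:old} on the unit vectors of $V(x,\alpha)$.

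Second, suppose $R_0>\ell/2$. Take an optimal pair and $\varphi\in V(x,\alpha)$ with $\lambda(\varphi)\neq0$. Let $\tau$ be the parameter of $y$. The matrix $\Delta$ is antidiagonal with entries $-\alpha_{12}$ and $\alpha_{21}$. By Proposition \ref{prop:omega}(2),
\[
v(\alpha_{12})+\tau=v(\alpha_{21})-\tau=-R_0 .
\]
By the same statement, $\left(\begin{smallmatrix}1&z\\0&1\end{smallmatrix}\right)$ acts on $\varphi$ by $\psi(\alpha_{21}z)$ when $\alpha_{21}z\in O_F$, and $\left(\begin{smallmatrix}1&0\\z&1\end{smallmatrix}\right)$ acts by $\psi(\alpha_{12}z)$ when $\alpha_{12}z\in O_F$. So in the Kirillov model $\varphi$ is supported on $\alpha_{21}(1+\p)$, and $\pi'(w_0)\varphi$ is supported on $-\alpha_{12}(1+\p)$. Both zeta integrals in the local functional equation are then monomials. That of $\varphi$ is $\lambda(\varphi)|\alpha_{21}|^{s-1/2}\neq0$. Hence $\gamma(s,\pi',\psi)$ is a constant times $|\alpha_{12}\alpha_{21}|^{-s}=q^{-2R_0s}$. By \eqref{eq:ord} and \eqref{eq:rsplit}, $r=R_0-\ell/2$.

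Together these show that $r=R_0-\ell/2$ in all cases. If $r>0$, then $n=0$, and Proposition \ref{prop:supp} concludes the proof as for a field. If $r=0$, the pairs with $R>\ell/2$ contribute at most $\Vol(T_0)=1$, by Proposition \ref{prop:supp}. The other pairs contribute at most \eqref{eq:old}. By Lemma \ref{lem:old} this value is attained, and both parts of the theorem follow.

\subsection{Depth zero}
Finally let $\ell=0$, with $E$ arbitrary. The minimal vectors are the nonzero elements of the spaces $V(x)=\pi^{1+\g_{x,0+}}$. The parameter of $\pi$ is tame, so $\sw(\pi\times\pi_{\chi^{-1}})=2\sw(\pi_{\chi^{-1}})$. Using \eqref{eq:ind}, or the tameness of $\chi_1\chi_2$ if $E$ splits, we get $r=\dep(\chi)$.

If $B$ is a division algebra, then $1+\g_{x,0+}$ acts trivially. So $r=0$ and $\varphi_\chi$ is minimal, as required. Let $B$ be split. Each $V(x)$ is contained in the space attached to either end of an edge through $x$.

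If $D(x)<r$, then $1+E_r\subset1+\g_{x,0+}$. As $\chi$ is nontrivial on $1+E_r$, the functional $\lambda$ vanishes on $V(x)$.

Let $x$ be a vertex with $D=D(x)>0$. The element $\beta_x=\varpi^{D-\kappa}\beta$ has a nonzero nilpotent image in $\g_{x,0}/\g_{x,0+}=M_2(\mathbf k)$. We have $O_F\beta_x\subset E_D\subset\p+O_F\beta_x$. So $1+E_D$ maps onto the unipotent group $N_x=1+\mathbf k\widetilde\beta_x$. The preimage of $N_x$ is $1+\g_{x',0+}$, where $x'$ is the midpoint of an edge at $x$. Since $w_{x'}(\beta_x)>0$, this is the edge leading towards $\X_E$.

If $D>r$, then $\chi$ is trivial on $1+E_D$. Averaging over this group maps $V(x)$ to $V(x')$, preserves $\lambda$ and does not increase the norm. Unless $x'\in\X_E$, we pass to the other end of the edge and repeat. It follows that $I_{\max}$ may be computed from the points with $D(x)=r$, which may be taken to be vertices if $r>0$. The spaces $V(x)$ span $\pi$, so $\lambda\neq0$ on $V(x)$ for one of these points.

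Suppose $r=0$, so that $x\in\X_E$. If $E$ is a field, then $T$ preserves $V(x)$, so $\varphi_\chi\in V(x)$ and $I_{\max}=\Vol(T)$. If $E$ splits, we may take $x$ to be a vertex. The $\chi$-eigenspace of $T_0$ in $V(x)$ is then a $T$-translate of $\VV(2)$, and Lemma \ref{lem:old} applies.

Suppose $r>0$. The stabiliser of $x$ in $T$ is the image of $(O_F+O_F\beta_x)^\times$, which is $T_r$. After averaging, we need only consider unit vectors $\varphi\in V(x)$ on which $T_r$ acts by $\chi$. Such vectors exist when $\lambda\neq0$ on $V(x)$. The group $N_x$ acts on them by a nontrivial character.

Let $t\in T\setminus T_r$. Then $tx\neq x$ and $D(tx)=D(x)$. So the geodesic from $x$ to $tx$ starts with the edge towards $\X_E$. Applying \eqref{eq:matrix} in an apartment through $x$ and $tx$, we see that every element of $N_x$ has a lift in $1+\g_{tx,0+}$. These lifts fix $\pi(t)\varphi$, so $\Phi_\varphi(t)=0$. Thus $\Phi_\varphi\chi^{-1}$ is the characteristic function of $T_r$, and $I_{\max}=\Vol(T_r)$. This completes the proof of Theorem \ref{thm:main}. \qed

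\end{document}
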